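\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\BKF}{\mathrm{BKF}^\circ_{\mathrm{rig}}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\simc}{\mathrm{sc}}
\newcommand{\Z}{\mathbb{Z}}

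\begin{document}

\title{The Tannakian group of Breuil-Kisin-Fargues modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Tannakian group of the category of rigidified Breuil-Kisin-Fargues modules up to isogeny. Its maximal torus quotient is the $p$-adic Serre group computed by Ansch\"utz. We describe the whole category, with its realizations and Hodge weights, by linear algebra, and deduce that it depends only on the cardinality of the base field. We also classify the Mumford-Tate groups which occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a complete, algebraically closed, non-archimedean extension of $\Q_p$ with residue field $k$. Breuil-Kisin-Fargues modules are modules with a Frobenius over $A_{\mathrm{inf}}=W(\mathcal{O}_{C^\flat})$. They were introduced by Fargues, and the cohomology theory of \cite{BMS} takes values in them. Such a module $M$ gives rise, after inverting $p$, to
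\begin{itemize}
\item a $\Q_p$-vector space $V$, its \'etale realization,
\item an isocrystal over $k$, its crystalline realization,
\item a $B^+_\dR$-lattice $\Xi=M\otimes_{A_{\mathrm{inf}}}B^+_\dR$ in $V\otimes B_\dR$, whose reduction to $C$ is its de Rham realization.
\end{itemize}
The relative position of $\Xi$ and $V\otimes B_\dR^+$ is recorded by the Hodge weights of $M$.

Ansch\"utz \cite{An} proved that the category $\BKF$ of \emph{rigidified} Breuil-Kisin-Fargues modules up to isogeny is Tannakian. The vector spaces underlying the three realizations therefore define affine group schemes $G_\et$, $G_\crys$ and $G_\dR$. By classifying the objects with complex multiplication he showed that the maximal torus quotient of $G_\et$ is the ``$p$-adic Serre group''
$$
D=\varprojlim_{E\subseteq \Qbar}\Res_{E/\Q_p}\Gm .
$$
He left open the description of the three groups themselves (cf.\ the remark after \cite[Definition 3.26]{An}). In this paper we determine them.

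Let $\kappa$ be the cardinality of $C$. Let $\Sigma$ be the set of isomorphism classes of Hodge-Newton irreducible triples $(H,\mu,[b])$. Here $H$ is a $\Q_p$-simple adjoint group, $\mu$ is a conjugacy class of cocharacters and $[b]$ lies in the Kottwitz set $B(H,\mu)$ (cf.\ Definition~\ref{def:HN}). For each triple, the reflex norm of a representative of $\mu$ is a homomorphism $D\to H$. Through it $D$ acts on the simply connected cover $H^\simc$. We set
$$
R:=\Big(\prod_{(H,\mu,[b])\in\Sigma}(H^\simc)^{\kappa}\Big)\rtimes D .
$$

\begin{theorem}[cf.\ Corollary~\ref{cor:groups}]
\label{thm:intro-group}
There is an isomorphism
$$
G_\et\cong U\rtimes R,
$$
where $U$ is the free pro-unipotent group on $\kappa$ copies of every irreducible representation of $R$. The groups $G_\crys$ and $G_\dR$ are isomorphic to the base changes of this group to $W(k)[\frac1p]$ and to $C$.
\end{theorem}

The abstract group says nothing about Frobenii or Hodge weights, and the latter are not even additive in exact sequences. Our main theorem determines these as well. Fix an identification $B_\dR^+=C[[t]]$ and let $\mu_D$ be the canonical cocharacter of $D\subseteq R$. Let $\mathcal N$ be the category of pairs $(V,n)$, where $V$ is a representation of $R$ and
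$$
n\in \End_{\Q_p}(V)\otimes_{\Q_p}t^{-1}C[t^{-1}]
$$
is strictly upper triangular with respect to some flag of subrepresentations.

\begin{theorem}[cf.\ Theorem~\ref{thm:main}]
\label{thm:intro-main}
There is an equivalence of Tannakian categories $\mathcal N\cong\BKF$ under which, up to isomorphism of tensor functors,
\begin{itemize}
\item[i)] the \'etale realization of $(V,n)$ is $V$,
\item[ii)] the crystalline realization is $(V\otimes W(k)[\frac1p],\,b_R\varphi)$, where $b_R\in R(\breve\Q_p)$ is the element of Definition~\ref{def:bR},
\item[iii)] the pair of lattices $(V\otimes B^+_\dR,\ \Xi)$ is $\big(V\otimes C[[t]],\ \exp(n)\mu_D(t)(V\otimes C[[t]])\big)$.
\end{itemize}
\end{theorem}

The topology, the value group and the residue field of $C$ do not enter into $\mathcal N$.

\begin{corollary}[cf.\ Corollary~\ref{cor:independence}]
The Tannakian categories $\BKF$ for two fields $C$, $C'$ are equivalent if and only if $C$ and $C'$ have the same cardinality. In this case there is an equivalence which respects the \'etale and crystalline realizations and the Hodge weights of all objects.
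\end{corollary}

In \cite[Theorem 1.2]{An} the objects whose Mumford-Tate group is a torus are classified by CM types. The notion of a type makes sense for every connected linear algebraic group, and in Theorem~\ref{thm:types} we determine exactly which groups occur with which types. For the groups alone the answer is as follows.

\begin{theorem}[cf.\ Corollary~\ref{cor:MT}]
\label{thm:intro-MT}
A linear algebraic group $G$ over $\Q_p$ is the Mumford-Tate group of an object of $\BKF$ if and only if it is connected and the $\Q[\mathrm{Gal}(\Qbar/\Q_p)]$-module $X^\ast(G_{\Qbar})\otimes\Q$ is cyclic.
\end{theorem}

Howe and Klevdal \cite{HK} study $\BKF$ under the name of admissible pairs, and identify its basic objects with their $p$-adic Hodge structures. We obtain the Tannakian group and the Mumford-Tate groups for this subcategory too (cf.\ Corollary~\ref{cor:basic}). We stress that the equivalence in Theorem~\ref{thm:intro-main} depends on many choices. Moreover, the isomorphism in iii) is not induced by the one in i), so the theorem does not compute periods.

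Several ingredients have predecessors. The group $D$ appears in the work of Serre \cite{Se} on Hodge-Tate representations. Wintenberger \cite{Wi} proved a simple connectedness theorem for the Tannakian group of filtered Dieudonn\'e modules. Milne \cite{Mi} and Patrikis \cite{Pa} proved the analog for polarizable Hodge structures, and classified their Mumford-Tate groups. Our Lemma~\ref{lem:isogeny} adapts the lifting argument behind such results. The link between Hodge-Newton irreducibility and large monodromy of crystalline representations is due to Chen \cite{Ch} and Gleason-Lim-Xu \cite{GLX}. We give a short proof in our setting because we need to count the resulting objects. Mixed Tate Breuil-Kisin-Fargues modules were studied by Goncharov and Zhu \cite{GZ}. Finally, the shape of $\mathcal N$ is modelled on Deligne's description of real mixed Hodge structures \cite{De}.

We cite \cite{An} by the numbering of its first arXiv version. We do not use \cite[Lemma 3.25]{An}, which is incorrect (cf.\ \cite{HK}).

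\section{A formal model}
\label{sec:model}

In this section we construct $R$ and $\mathcal N$. No $p$-adic Hodge theory is needed for this.

Let $\Qbar\subseteq\mathbb C_p\subseteq C$ be the algebraic closure of $\Q_p$ and its completion, and set $\Gamma:=\mathrm{Gal}(\Qbar/\Q_p)$. Let $L:=\breve\Q_p$, with Frobenius $\varphi$ and algebraic closure $\overline L\subseteq C$. Groups, representations and unadorned tensor products are over $\Q_p$, while cocharacters are over $\Qbar$. Reductive groups are connected, and ``simple'' means $\Q_p$-simple. We write $V_B:=V\otimes B$ for a $\Q_p$-algebra $B$.

We start with a known fact (cf.\ \cite{La} for results of this kind).

\begin{lemma}
\label{lem:cardinal}
We have $\kappa^{\aleph_0}=\kappa$, and the transcendence degree of $C$ over $L$ is $\kappa$.
\end{lemma}
\begin{proof}
Expansion in powers of $p$ shows that $\kappa=|\mathcal O_C/p|^{\aleph_0}$, which gives the first claim. The second is clear if $\kappa>2^{\aleph_0}=|L|$. It remains to find $2^{\aleph_0}$ elements of $\mathbb C_p$ which are algebraically independent over $L$.

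For $r,d\geq1$ consider the set of $(a_1,\dots,a_r)\in\mathbb C_p^r$ whose monomials of degree $\leq d$ are linearly independent over $L$. It is open because $L$ is complete. It is dense because it contains all tuples in $\overline L^r$ for which each $a_j$ has degree $>d$ over $L(a_1,\dots,a_{j-1})$. By Mycielski's theorem \cite[Theorem 19.1]{Ke} there is a Cantor set in $\mathbb C_p$ whose tuples of distinct elements lie in all these dense open sets.
\end{proof}

In particular $\dim_{\Q_p}C=\kappa$, and $\kappa$ determines $C$ as an abstract $\Qbar$-algebra.

Let $G$ be reductive and let $\mu$ be a cocharacter of $G$, taken dominant. Let $\overline\mu$ be its average under the action of $\Gamma$ on the based root datum. Let $B(G)$ be the set of $\varphi$-conjugacy classes in $G(L)$, and let $\nu_b$ be the dominant Newton point of $[b]\in B(G)$. By definition \cite[Section 6]{Ko}, $[b]$ lies in $B(G,\mu)$ if its Kottwitz invariant is the image of $\mu$ in $\pi_1(G)_\Gamma$ and $\overline\mu-\nu_b$ is a non-negative combination of the simple coroots. The set $B(G,\mu)$ contains a unique basic class, and it maps bijectively to $B(G^\ad,\mu)$.

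\begin{definition}
\label{def:HN}
The triple $(G,\mu,[b])$ is Hodge-Newton irreducible if $[b]\in B(G,\mu)$ and every simple coroot has a positive coefficient in $\overline\mu-\nu_b$.
\end{definition}

For a representation $V\neq0$ of $G$ let $h(V)$ be the smallest weight of $\mu$ on $V$, and let $s(V)$ be the smallest slope of the isocrystal $(V_L,b\varphi)$.

\begin{lemma}
\label{lem:HN}
Let $[b]\in B(G,\mu)$. If $(G,\mu,[b])$ is Hodge-Newton irreducible, then $h(V)<s(V)$ for every non-trivial irreducible representation $V$ of $G^\ad$. Otherwise $h(V)=s(V)$ for some such $V$.
\end{lemma}
\begin{proof}
The lowest weights of the constituents of $V_{\Qbar}$ form the $\Gamma$-orbit of $-\chi$, for a dominant character $\chi\neq0$ in the root lattice. Every such orbit arises from some $V$. As $\nu_b$ is $\Gamma$-invariant,
$$
h(V)=-\max_{\sigma\in\Gamma}\langle\sigma\chi,\mu\rangle\leq-\langle\chi,\overline\mu\rangle\leq-\langle\chi,\nu_b\rangle=s(V).
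$$
The second inequality is strict in the Hodge-Newton irreducible case. Otherwise the coefficients of $\overline\mu-\nu_b$ vanish on a $\Gamma$-orbit of simple coroots. Take for $\chi$ a multiple of the sum of the corresponding fundamental weights. Then both inequalities are equalities.
\end{proof}

The character group of $D$ is the module of locally constant functions $\Gamma\to\Z$, and evaluation at $1$ defines the cocharacter $\mu_D$. For a torus $T$ and $\mu\in X_\ast(T)$ there is a unique homomorphism $r_\mu\colon D\to T$ with $r_\mu\circ\mu_D=\mu$, the reflex norm (cf.\ \cite[Section 2]{An}).

For each element $s$ of the set $\Sigma$ from the introduction choose a representative $(H_s,\mu_s,[b_s])$ and a maximal torus $T_s\subseteq H_s$ over $\Q_p$ with $\mu_s\in X_\ast(T_s)$. Put $r_s:=r_{\mu_s}$. The torus $T_s$ acts on $H_s^\simc$ by conjugation. We set $G_s:=H_s^\simc\rtimes T_s$ and view $\mu_s$ also as a cocharacter of $G_s$. The map
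\begin{equation}
\label{eq:isogeny}
G_s\to H_s\times T_s,\qquad (h,\tau)\mapsto(\overline h\tau,\tau),
\end{equation}
where $\overline h$ is the image of $h$ in $H_s$, is a central isogeny. Thus $G_s$ is reductive with adjoint group $H_s$. Let $I:=\Sigma\times\kappa$. For $i=(s,j)\in I$ we write $H_i$, $T_i$, $G_i$, $r_i$ for $H_s$, $T_s$, $G_s$, $r_s$.

\begin{definition}
We set $R:=(\prod_{i\in I}H_i^\simc)\rtimes D$, where $D$ acts on $H_i^\simc$ through $r_i$.
\end{definition}

A point of $R$ is thus a point $d$ of $D$ together with a point of $G_i$ above $r_i(d)$ for each $i\in I$. The group $R$ is pro-reductive. Let $\mathcal S$ be a set of representatives for its irreducible representations. For $S\in\mathcal S$ let $\Delta_S$ be the division algebra $\End_R(S)$. Put $A:=t^{-1}C[t^{-1}]$.

\begin{definition}
The objects of $\mathcal N$ are pairs $(V,n)$ with $V\in\Rep(R)$ and $n\in\End(V)\otimes A$, such that $n(V_j)\subseteq V_{j-1}\otimes A$ for some flag of subrepresentations $0=V_0\subseteq\dots\subseteq V_r=V$. Morphisms are $R$-equivariant maps commuting with $n$. The tensor product of $(V,n)$ and $(V',n')$ is $(V\otimes V',\,n\otimes1+1\otimes n')$.
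\end{definition}

We do not require $n$ to commute with $R$. The semisimple objects of $\mathcal N$ are the pairs $(V,0)$.

Let $U$ be the free pro-unipotent group on $\prod_{S\in\mathcal S}S^\kappa$. By this we mean the inverse limit of the unipotent groups attached to the free nilpotent Lie algebras, of all nilpotency classes, on the finite subproducts. The group $R$ acts on $U$.

\begin{lemma}
\label{lem:model-group}
There is a tensor equivalence $\mathcal N\cong\Rep(U\rtimes R)$ compatible with the forgetful functors to $\Rep(R)$. The group $U$ acts trivially on $(V,n)$ if and only if $n=0$.
\end{lemma}
\begin{proof}
Choose a $\Delta_S$-basis of $S\otimes A$ for every $S\in\mathcal S$. It has cardinality $\kappa$. This gives isomorphisms
$$
W\otimes A\cong\bigoplus_{S\in\mathcal S}\Hom_R(S,W)^{\oplus\kappa},
$$
natural in $W\in\Rep(R)$. Taking $W=\End(V)$, we see that $n$ amounts to a family of $R$-equivariant maps $n_{S,j}\colon S\to\End(V)$, $j\in\kappa$, almost all zero. Their images generate an $R$-stable Lie subalgebra of $\End(V)$. By Engel's theorem the flag condition says that this Lie algebra consists of nilpotent endomorphisms. Such a family is the same as an extension of the $R$-action to $U\rtimes R$.
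\end{proof}

\begin{lemma}
\label{lem:model-ext}
We have $\Ext^1_{\mathcal N}(1,(V,n))=(V\otimes A)/n(V^R)$, naturally in $(V,n)$. In particular $\Ext^1_{\mathcal N}(1,-)$ preserves surjections.
\end{lemma}
\begin{proof}
As a representation of $R$, an extension is $V\oplus\Q_pf$ with $f$ invariant. It is determined by $n(f)\in V\otimes A$, which is arbitrary. The vector $f$ is unique up to adding an element of $V^R$.
\end{proof}

\section{Breuil-Kisin-Fargues modules with $G$-structure}
\label{sec:G-structure}

From now on we write $\mathcal T:=\BKF$, $\mathcal G:=G_\et$ and $B^+:=B^+_\dR$. Let $t\in B_\crys\subseteq B_\dR$ be Fontaine's element, so that $\varphi(t)=pt$, and let $\theta\colon B^+\to C$ be the reduction map. The ring $B^+$ contains $\overline L$. We fix a coefficient field containing $\overline L$ and thus identify $B^+=C[[t]]$ and $B_\dR=B^+\oplus A$.

We use the following facts from \cite{FF}. Let $X$ be the Fargues-Fontaine curve and $\infty\in X$ the point given by $C$. Then $X\setminus\{\infty\}$ is the spectrum of $B_e=B_\crys^{\varphi=1}$, and
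$$
B_e\cap B^+=\Q_p,\qquad B_e+B^+=B_\dR,\qquad B_e^\times=\Q_p^\times,\qquad \mathrm{Pic}(B_e\otimes E)=0
$$
for every finite extension $E/\Q_p$. There is an exact tensor functor $N\mapsto\mathcal E(N)$ from isocrystals over $L$ to vector bundles on $X$. The bundle $\mathcal E(N)$ is glued from the lattice $N\otimes_LB^+$ at $\infty$ and the $B_e$-module $(N\otimes_LB_\crys)^{\varphi=1}$. The base change of this module to $B_\crys$ is $N\otimes_LB_\crys$.

By Dieudonn\'e-Manin we may identify isocrystals over $L$ and over $W(k)[\frac1p]$. Then \cite[Theorem 3.19, Lemma 3.21]{An} reads as follows.

\begin{theorem}[Ansch\"utz]
The Tannakian category $\mathcal T$ is equivalent to the category of triples $(V,N,\beta)$. Here $V$ is a finite dimensional $\Q_p$-vector space, $N$ is an isocrystal over $L$, and $\beta\colon N\otimes_LB_\crys\to V\otimes B_\crys$ is a $\varphi$-equivariant isomorphism. The \'etale and crystalline realizations are $V$ and $N$, and $\Xi=\beta(N\otimes_LB^+)$.
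\end{theorem}

The Hodge weights are the integers $m_j$ such that $\Xi=\bigoplus t^{m_j}B^+e_j$ for a basis $(e_j)$ of $V_{B^+}$. The Mumford-Tate group is the image of $\mathcal G$ in $\mathrm{GL}(V)$.

The group $\mathcal G$ is connected \cite[Lemma 3.27]{An}. Indeed, if $M$ has finite Mumford-Tate group, then the Hodge weights of all tensor powers of $M$ are uniformly bounded. Hence those of $M$ vanish, so that $\mathcal E(N)\cong V\otimes\mathcal O_X$ and $M$ is trivial.

\begin{definition}
For an affine group scheme $G$ and $b\in G(L)$ we set
$$
P_b(G):=\{x\in G(B_\crys)\mid\varphi(x)=xb\},\qquad P(G):=\bigcup_{b\in G(L)}P_b(G).
$$
An element $x\in P_b(G)$ defines the exact tensor functor
$$
\Rep(G)\to\mathcal T,\qquad V\mapsto(V,(V_L,b\varphi),x),
$$
and hence a homomorphism $\rho_x\colon\mathcal G\to G$. We call $x$ a period of $\rho_x$.
\end{definition}

The group $G(B_e)$ acts on $P_b(G)$ from the left, and $\rho_{gx}=g\rho_xg^{-1}$ for $g\in G(\Q_p)$. If $G$ is algebraic, then $P_b(G)$ is the set of trivializations over $X\setminus\{\infty\}$ of the $G$-bundle $\mathcal E_b\colon V\mapsto\mathcal E(V_L,b\varphi)$.

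\begin{lemma}
\label{lem:periods}
If $G$ is a connected linear algebraic group, then $x\mapsto\rho_x$ induces a bijection $P(G)/G(L)\to\Hom(\mathcal G,G)$.
\end{lemma}
\begin{proof}
A homomorphism gives an exact tensor functor $V\mapsto(V,N(V),\beta)$ on $\Rep(G)$. We have $H^1(L,G)=1$ by \cite[Theorem 1.9]{St}. Hence there is a tensor isomorphism $N(V)\cong V_L$, and it is unique up to $G(L)$. It turns the Frobenius into $b\varphi$ for some $b\in G(L)$, and it turns $\beta$ into an element of $P_b(G)$.
\end{proof}

\begin{definition}
Let $G$ be connected linear algebraic and $x\in P_b(G)$. The type of $\rho_x$ is the pair consisting of the double coset $G(B^+)xG(B^+)\subseteq G(B_\dR)$ and the class $[b]\in B(G)$.
\end{definition}

If $G$ is reductive, then by the Cartan decomposition the double coset contains $\mu(t)$ for a cocharacter $\mu$ which is unique up to conjugacy. We call $\mu$ the Hodge cocharacter and write the type as $(\mu,[b])$.

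For a torus $T$, taking the Hodge cocharacter is a bijection
\begin{equation}
\label{eq:tori}
\Hom(\mathcal G,T)\cong X_\ast(T).
\end{equation}
For products of groups $\Res_{E/\Q_p}\Gm$ this is \cite[Theorem 1.2]{An}. In general, injectivity follows by embedding $T$ into such a product, and surjectivity follows by applying reflex norms. We obtain the homomorphism $\rho_D\colon\mathcal G\to D$ with Hodge cocharacter $\mu_D$, which is the maximal torus quotient \cite[Theorem 1.3]{An}.

The pro-torus $D$ is the limit of a sequence of tori whose transition maps are surjective with connected kernels. These maps are therefore surjective on $L$-points, and Lemma~\ref{lem:periods} shows that $\rho_D$ has a period
$$
x_D\in P_{b_D}(D)\cap D(B^+)\mu_D(t).
$$
We choose $x_D$ once and for all for the field $\mathbb C_p$ and use its image for every $C$. Thus $b_D\in D(L)$ does not depend on $C$.

We need two known results about reductive groups.

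\begin{theorem}
\label{thm:existence}
Let $G$ be reductive. There is a homomorphism $\mathcal G\to G$ of type $(\mu,[b])$ if and only if $[b]\in B(G,\mu)$.
\end{theorem}
\begin{proof}
Necessity is \cite[Theorem 5.2.4]{HK}, where $\mu$ is normalized inversely. Let $[b]\in B(G,\mu)$. By \cite[Proposition 3.1]{RV} there is a weakly admissible filtration of type $\mu$ over a finite extension of $L$. It is admissible by \cite{CF}. By \cite{Wi} the class in $H^1(\Q_p,G)$ of the resulting \'etale fiber functor is the difference of the Kottwitz invariant of $b$ and the image of $\mu$, so it is trivial. The crystalline comparison isomorphism is then a period of the required type for $\mathbb C_p$, and hence for $C$.
\end{proof}

\begin{lemma}
\label{lem:open}
Let $G$ be reductive, $x_0\in P_b(G)$, and $y\in G(B^+[z])$ with $y(0)=1$. Then $P_b(G)$ meets $G(B^+)x_0y(p^m)$ for $m\gg0$.
\end{lemma}
\begin{proof}
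Let $Y$ be the affinoid perfectoid space attached to the ring of continuous functions $\Z_p\to C$. The coordinate $z$ of $\Z_p$ defines an element of $B_\dR^+(Y)$, so $x_0y\in G(B_\dR(Y))$. On the relative curve over $Y$, modify $\mathcal E_b$ along $\infty$ by using the lattices $(x_0y)^{-1}(V\otimes B^+_\dR(Y))$ (cf.\ \cite[Section III.3]{FS}). A trivialization of the fiber over $z_0\in\Z_p=|Y|$ is the same as an element of $P_b(G)\cap G(B^+)x_0y(z_0)$. In particular the fiber over $0$ is trivial. The locus where a $G$-bundle is geometrically trivial is open by \cite[Theorem III.2.4]{FS}.
\end{proof}

\begin{lemma}
\label{lem:isogeny}
Let $G'\to G$ be a central isogeny of reductive groups. Let $\rho\colon\mathcal G\to G$ be a homomorphism whose Hodge cocharacter $\mu$ lifts to a cocharacter $\mu'$ of $G'$. Then $\rho$ lifts to a homomorphism $\mathcal G\to G'$ with Hodge cocharacter $\mu'$.
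\end{lemma}
\begin{proof}
Embed the kernel $Z$ into a product $T$ of groups $\Res_{E/\Q_p}\Gm$, and set $G'':=(G'\times T)/Z$. This is a central extension of $G$ by $T$, and $G''/G'=T/Z$.

Let $x\in P_b(G)$ be a period of $\rho$, and lift $b$ to $b''\in G''(L)$. The trivializations of $\mathcal E_{b''}$ above $x$ form a $T$-torsor over $B_e$. It is trivial because $\mathrm{Pic}(B_e\otimes E)=0$. So $x$ lifts to some $x''\in P_{b''}(G'')$.

The Hodge cocharacter of $x''$ is conjugate to $\mu'\lambda$ for some $\lambda\in X_\ast(T)$. By \eqref{eq:tori} we can multiply $x''$ by an element of $P(T)$ to achieve $\lambda=1$. Then the induced homomorphism $\mathcal G\to T/Z$ is trivial, again by \eqref{eq:tori}. Hence $\rho_{x''}$ factors through $G'$. Its Hodge cocharacter lifts $\mu$, so it is $\mu'$.
\end{proof}

\section{Semisimple Breuil-Kisin-Fargues modules}
\label{sec:semisimple}

In this section we show that $R$ is the maximal pro-reductive quotient of $\mathcal G$. We first count homomorphisms with large image.

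\begin{proposition}
\label{prop:generic}
Let $G$ be reductive. There is a homomorphism $\mathcal G\to G$ of type $(\mu,[b])$ whose image contains $G^\der$ if and only if $(G,\mu,[b])$ is Hodge-Newton irreducible. If this holds and $G$ is not a torus, then the set of kernels of such homomorphisms has cardinality $\kappa$.
\end{proposition}
\begin{proof}
The image contains $G^\der$ if and only if it maps onto $G^\ad$. By Theorem~\ref{thm:existence} we may assume that $[b]\in B(G,\mu)$ and that $G$ is not a torus.

Suppose that the triple is not Hodge-Newton irreducible, and let $x\in P_b(G)$ have Hodge cocharacter $\mu$. By Lemma~\ref{lem:HN} there is a non-trivial irreducible representation $V$ of $G^\ad$ with $m:=h(V)=s(V)$. Choose $0\neq v\in V_L$ with $b\varphi(v)=p^mv$. Then $t^{-m}xv$ is fixed by $\varphi$ and lies in $V_{B^+}$, so it lies in $V$. Together with $v$ it spans a subobject of rank one. As $\dim V>1$, the map $\mathcal G\to G^\ad$ is not surjective.

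Now suppose that the triple is Hodge-Newton irreducible. Then $\mu$ is not central. Choose a period
$$
x_0\in P_b(G)\cap G(B^+)\mu(t)g_0,\qquad g_0\in G(B^+).
$$
Let $F\subseteq C$ be the algebraic closure of the field generated over $L$ by the coordinates of $\theta(g_0)$. A suitable product of root groups gives a dominant morphism $u\colon\mathbb A^r\to G^\der$ over $\Qbar$ with $u(0)=1$. Let $a\in C^r\subseteq(B^+)^r$ have coordinates which are algebraically independent over $F$. Lemma~\ref{lem:open}, applied to $y=u(za)$, gives an integer $l$ and a period
$$
x\in P_b(G)\cap G(B^+)\mu(t)g,\qquad g:=g_0u(p^la).
$$
The image $\gamma$ of $\theta(g)$ in $G^\ad$ is defined over $F(a)$ and is generic over $F$.

We claim that $\rho_x$ maps onto $G^\ad$. If not, then by Chevalley's theorem its image stabilizes a line in some representation of $G^\ad$, and this line is not stable under $G^\ad$. Projecting to a suitable summand, we find a $\mathcal G$-stable line $\ell$ in a non-trivial irreducible representation $V$ of $G^\ad$. The isocrystal of this subobject is spanned by some $v\in V_L$ with $b\varphi(v)=p^mv$. By Lemma~\ref{lem:HN},
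$$
m\geq s(V)>h(V).
$$
The element $t^{-m}xv$ generates $\ell\otimes B_e$. Since $B_e^\times=\Q_p^\times$, it is a generator of $\ell$. In particular $\mu(t)gv\in t^mV_{B^+}$. Therefore the component of $\gamma v$ of $\mu$-weight $h(V)$ vanishes. As $\gamma$ is generic, the same holds for every vector in the $F$-span $W$ of $G(F)v$. On the other hand $xv\in W\otimes_FB_\dR$, so $W$ contains $\ell$. Since $V$ is irreducible, $W=V_F$. This contradicts the fact that $h(V)$ is a weight of $V$, and proves the claim.

It remains to count. For an object $(V,N,\beta)$ let $\mathrm{Fil}^0\subseteq N\otimes_LC$ be the image of $(N\otimes_LB^+)\cap\beta^{-1}(V_{B^+})$. For the object defined by $x$ and $\mathfrak g:=\mathrm{Lie}(G^\ad)$ we get
$$
\mathrm{Fil}^0=\gamma^{-1}\mathfrak g_{\mu\geq0},
$$
where $\mathfrak g_{\mu\geq0}$ is the sum of the non-negative weight spaces. This subspace is defined over $F(a)$. It is not defined over $F$, because $\gamma$ is generic and $\mathfrak g_{\mu\geq0}$ is a proper parabolic subalgebra.

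The isomorphism class of this object depends only on $\ker\rho_x$, since $G^\ad$ is the adjoint group of $\mathcal G/\ker\rho_x$. Hence two tuples $a,a'$ with $F(a)\cap F(a')=F$ give different kernels. Partitioning a transcendence basis of $C/F$ into $r$-tuples, we obtain $\kappa$ different kernels by Lemma~\ref{lem:cardinal}. There are no more, because $|G(B_\dR)|\leq\kappa^{\aleph_0}=\kappa$.
\end{proof}

For $s\in\Sigma$ there is a unique class in $B(G_s,\mu_s)$ above $[b_s]$. Its image in $B(T_s)$ is the unique element $[r_s(b_D)]$ of $B(T_s,\mu_s)$. After $\varphi$-conjugation by $T_s(L)$, we can therefore fix a representative $c_s\in G_s(L)$ of this class which lies above $r_s(b_D)$.

\begin{definition}
\label{def:bR}
Let $b_R\in R(L)$ be the point with image $b_D$ in $D$ and image $c_s$ in $G_i$ for all $i=(s,j)\in I$.
\end{definition}

The choices made for $R$ and $b_R$ do not involve $C$, so the pair $(R,b_R)$ depends only on $\kappa$.

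\begin{theorem}
\label{thm:reductive}
There is a period
$$
x_R\in P_{b_R}(R)\cap R(B^+)\mu_D(t)R(B^+)
$$
such that $\rho_{x_R}\colon\mathcal G\to R$ is the maximal pro-reductive quotient. In other words, $x_R$ defines an equivalence of $\Rep(R)$ with the category of semisimple objects of $\mathcal T$.
\end{theorem}
\begin{proof}
Consider the kernels of the surjections from $\mathcal G$ onto simple adjoint groups. By Proposition~\ref{prop:generic} each kernel determines an element of $\Sigma$, and each element of $\Sigma$ arises from exactly $\kappa$ kernels. We may thus index the kernels bijectively by $I$. For $i=(s,j)$ we choose a surjection $\rho_i\colon\mathcal G\to H_s$ of type $(\mu_s,[b_s])$ with the $i$-th kernel.

Apply Lemma~\ref{lem:isogeny} to the isogeny \eqref{eq:isogeny}. It lifts $(\rho_i,r_s\rho_D)$ to a homomorphism $\mathcal G\to G_s$ with Hodge cocharacter $\mu_s$. By Theorem~\ref{thm:existence} this lift has type $(\mu_s,[c_s])$, so it has a period $x_i\in P_{c_s}(G_s)$.

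By Lemma~\ref{lem:periods} the image of $x_i$ in $T_s$ is $r_s(x_D)\tau$ with $\tau\in T_s(L)$. As $c_s$ lies above $r_s(b_D)$, we have $\varphi(\tau)=\tau$, that is, $\tau\in T_s(\Q_p)$. Replace $x_i$ by $\tau^{-1}x_i$. This conjugates $\rho_i$, and so does not change its kernel. Now $x_i$ lies above $r_s(x_D)$.

We have $x_i\in G_s(B^+)\mu_s(t)G_s(B^+)$ and $G_s(B^+)=H_s^\simc(B^+)\rtimes T_s(B^+)$. Projecting to $T_s$, we see that
$$
x_i\in H_s^\simc(B^+)\,r_s(x_D)\,H_s^\simc(B^+).
$$
Hence $x_D$ and the $x_i$ define a point $x_R\in P_{b_R}(R)$ which lies in $R(B^+)x_DR(B^+)=R(B^+)\mu_D(t)R(B^+)$.

We show that $\rho:=\rho_{x_R}$ is surjective. The group $R$ is the limit of its quotients
$$
R_0=\Big(\prod_{i\in J}H_i^\simc\Big)\rtimes T,
$$
where $J\subseteq I$ is finite and $T$ is a sufficiently large torus quotient of $D$. The $\rho_i$ have distinct kernels and simple adjoint targets. By Goursat's lemma $\mathcal G$ maps onto $\prod_{i\in J}H_i$, and then onto $\prod_{i\in J}H_i\times T$. The connected group $R_0$ is isogenous to this product, so $\mathcal G$ maps onto $R_0$.

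Finally, let $\mathcal G\to G$ be a reductive quotient. Choose $R_0$ such that $\mathcal G\to G^\ad$ factors through it. Let $G_1$ be the image of $\mathcal G$ in $R_0\times G$, which is reductive. The kernel of $G_1\to R_0$ is central. Hence $G_1^\der\to R_0^\der$ is a central isogeny, and it is an isomorphism because $R_0^\der$ is simply connected. So $G_1$ embeds into $R_0\times G_1^\ab$. As $\mathcal G\to G_1^\ab$ factors through $D$, the maps $\mathcal G\to G_1\to G$ factor through $R$.
\end{proof}

\section{Arbitrary Breuil-Kisin-Fargues modules}
\label{sec:general}

We now add the extensions. The next lemma is a more precise form of \cite[Lemma 3.29]{An}.

\begin{lemma}
\label{lem:ext}
For $M=(V,N,\beta)\in\mathcal T$ there is a natural isomorphism
$$
\Ext^1_{\mathcal T}(1,M)\cong V_{B_\dR}/\big(V_{B^+}+\beta(N^{\varphi=1})\big).
$$
It sends an extension $(V',N',\beta')$ to $\beta'(e)-f$, where $e\in N'^{\varphi=1}$ and $f\in V'$ lift $1$. In particular $\Ext^1_{\mathcal T}(1,-)$ preserves surjections.
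\end{lemma}
\begin{proof}
The lift $e$ exists because isocrystals are semisimple. The element $\beta'(e)-f$ lies in $V_{B_e}$, determines the extension, and can be prescribed arbitrarily. Changing $e$ and $f$ changes it by an arbitrary element of $V+\beta(N^{\varphi=1})$. Now use $B_e/\Q_p=B_\dR/B^+$.
\end{proof}

\begin{lemma}
\label{lem:unipotent}
If $K$ is a pro-unipotent group, then $K(B_\dR)=K(B^+)K(B_e)$.
\end{lemma}
\begin{proof}
Choose a complement $B_e^0$ of $\Q_p$ in $B_e$, so that $B_\dR=B^+\oplus B_e^0$. For unipotent $K$ consider the map
$$
K(B^+)\times(\mathrm{Lie}(K)\otimes B_e^0)\to K(B_\dR),\qquad(u,a)\mapsto u\exp(a).
$$
It is bijective, as one sees by dividing by a central $\mathbb G_a$ and using induction on the dimension. It is also functorial in $K$, so we can pass to the limit.
\end{proof}

Set $\mathcal H:=U\rtimes R$ and identify $\mathcal N=\Rep(\mathcal H)$ by Lemma~\ref{lem:model-group}. For $(V,n)\in\mathcal N$ we view $n$ as a nilpotent endomorphism of $V_{B_\dR}$. The exponentials of these endomorphisms form a tensor automorphism which is trivial on the objects $(V,0)$. They therefore define an element $\exp(n)\in U(B_\dR)$.

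We can now prove the main theorem. It implies Theorem~\ref{thm:intro-main} directly, by the definition of the functor attached to a period.

\begin{theorem}
\label{thm:main}
There is a period
$$
x\in P_{b_R}(\mathcal H)\cap\mathcal H(B^+)\exp(n)\mu_D(t)\mathcal H(B^+)
$$
such that the functor
$$
\Psi\colon\mathcal N\to\mathcal T,\qquad(V,n)\mapsto(V,(V_L,b_R\varphi),x)
$$
is an equivalence.
\end{theorem}
\begin{proof}
Write $x_R=g_1\mu_D(t)g_2$ with $g_1,g_2\in R(B^+)$. We use $x_R$ to regard representations of $R$ as objects of $\mathcal T$. The plan is to correct $\exp(n)\mu_D(t)$ within its double coset, so that the resulting functor is bijective on $\Ext^1$.

\emph{Step 1: the correction.} Let $S\in\mathcal S$ and put $Y:=S\otimes A=S_{B_\dR}/S_{B^+}$. Let $Z\subseteq Y_0\subseteq Y$ be the images of
$$
\mu_D(t)g_2(S_L^{b_R\varphi=1})\subseteq\mu_D(t)S_{B^+}.
$$
These are vector spaces over $\Delta_S$. The space $Z$ has finite dimension. The space $Y_0$ is a $B^+$-module, so it is zero or has infinite dimension. Hence there is a $\Delta_S$-linear injection $\iota\colon Y_0\to Y_0$ whose image is a complement of $Z$. Extend it to $Y$ by the identity on a complement of $Y_0$. Then $\iota$ induces a bijection $Y\to Y/Z$, and $\iota-1$ takes values in $Y_0$.

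Lift $\iota-1$ along the surjection $\mu_D(t)\colon S_{B^+}\to Y_0$ to a $\Delta_S$-linear map
$$
w_S\colon S\otimes A\to S\otimes B^+.
$$
By Lemma~\ref{lem:ext}, the element $g_1$ induces an isomorphism $Y/Z\cong\Ext^1_{\mathcal T}(1,S)$. Therefore the map
\begin{equation}
\label{eq:bijection}
S\otimes A\to\Ext^1_{\mathcal T}(1,S),\qquad a\mapsto g_1\big(a+\mu_D(t)w_S(a)\big)
\end{equation}
is bijective.

\emph{Step 2: the period.} Since $\Rep(R)$ is semisimple, the $w_S$ extend to maps $w_W\colon W\otimes A\to W\otimes B^+$ which are natural in $W\in\Rep(R)$. For $(V,n)\in\mathcal N$ set
$$
n':=w_{\End(V)}(n)\in\End(V)\otimes B^+.
$$
By naturality, $n'$ is strictly upper triangular for the same flags of subrepresentations as $n$. For the same reason it commutes with morphisms in $\mathcal N$ and satisfies the Leibniz rule on tensor products. It vanishes if $n=0$. We thus get an element $\exp(n')\in U(B^+)$. Put
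$$
y:=g_1\exp(n)\mu_D(t)\exp(n')g_2\in\mathcal H(B_\dR).
$$
The image of $y$ in $R$ is $x_R$. By Lemma~\ref{lem:unipotent} we can write $y=u_+u_ex_R$ with $u_+\in U(B^+)$ and $u_e\in U(B_e)$. Then $x:=u_ex_R$ lies in $P_{b_R}(\mathcal H)$ and in the required double coset.

\emph{Step 3: the equivalence.} The functor $\Psi$ is an exact tensor functor. By Theorem~\ref{thm:reductive} it is an equivalence on semisimple objects.

Let $S\in\mathcal S$ and $a\in S\otimes A$. The corresponding extension in $\mathcal N$ is $S\oplus\Q_pf$, with $f$ fixed by $R$ and $n(f)=a$. On it we have $n'(f)=w_S(a)$, and hence
$$
yf-f=g_1\big(a+\mu_D(t)w_S(a)\big).
$$
Since $y=u_+x$, this is congruent to $xf-f$ modulo $S_{B^+}$. So the map induced by $\Psi$ on $\Ext^1(1,S)$ is the bijection \eqref{eq:bijection}.

By Lemmas~\ref{lem:model-ext} and~\ref{lem:ext}, a short exact sequence $0\to M'\to M\to M''\to0$ in either category gives an exact sequence
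\begin{multline*}
0\to\Hom(1,M')\to\Hom(1,M)\to\Hom(1,M'')\\
\to\Ext^1(1,M')\to\Ext^1(1,M)\to\Ext^1(1,M'')\to0.
\end{multline*}
The five lemma and induction on the length show that $\Psi$ is bijective on $\Hom(1,M)$ and $\Ext^1(1,M)$ for all $M\in\mathcal N$. Using duals, it is bijective on all groups $\Hom$ and $\Ext^1$. Thus $\Psi$ is fully faithful, and its essential image is closed under extensions. The essential image contains all simple objects, so $\Psi$ is an equivalence.
\end{proof}

\begin{corollary}
\label{cor:groups}
We have $G_\et\cong\mathcal H$, $G_\crys\cong\mathcal H_{W(k)[\frac1p]}$ and $G_\dR\cong\mathcal H_C$.
\end{corollary}
\begin{proof}
Under $\Psi$ the three fiber functors become $V$, $V_L\otimes_LW(k)[\frac1p]$ and $\Xi/t\Xi\cong V_L\otimes_LC$.
\end{proof}

\begin{corollary}
\label{cor:independence}
Let $C'$ be a second complete algebraically closed extension of $\mathbb C_p$, with associated category $\mathcal T'$. Then $\mathcal T\cong\mathcal T'$ as $\Q_p$-linear tensor categories if and only if $|C|=|C'|$. In this case the equivalence can be chosen to commute with the tensor functors to $\Q_p$-vector spaces and to isocrystals, and to preserve the Hodge weights of all objects.
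\end{corollary}
\begin{proof}
We have $\kappa=\dim_{\Q_p}\Ext^1_{\mathcal T}(1,1)$. Conversely, if $|C|=|C'|$, then $C\cong C'$ as $\Qbar$-algebras by Lemma~\ref{lem:cardinal}. Such an isomorphism identifies the two categories $\mathcal N$, together with the elements $b_R$ and $\exp(n)\mu_D(t)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

We turn to Mumford-Tate groups. Let $G$ be a connected linear algebraic group with unipotent radical $K$, and fix a Levi decomposition $G=K\rtimes G_0$. We have $B(G)=B(G_0)$, by d\'evissage and the surjectivity of $\varphi-1$ on isocrystals.

\begin{theorem}
\label{thm:types}
Let $c\subseteq G(B_\dR)$ be a double coset under $G(B^+)$ and let $b\in G_0(L)$. Let $\mu$ be a cocharacter of $G_0$ such that $\mu(t)$ lies in the image of $c$. There is a surjection $\mathcal G\to G$ of type $(c,[b])$ if and only if the following conditions hold.
\begin{itemize}
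\item[i)] The triple $(G_0,\mu,[b])$ is Hodge-Newton irreducible.
\item[ii)] The Galois conjugates of $\mu$ span $X_\ast(G_0^\ab)\otimes\Q$.
\item[iii)] If $S$ is an irreducible representation of $G_0$ on which $\mu$ has no negative weight, then no surjection $G\to S\rtimes G_0$ over $G_0$ sends $c$ into the double coset of $\mu(t)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:generic} and \eqref{eq:tori}, conditions i) and ii) together are equivalent to the existence of a surjection $\mathcal G\to G_0$ of type $(\mu,[b])$.

To see that iii) is necessary, we may assume that $G=S\rtimes G_0$ with $S$ as in iii), and that $\mu(t)\in c$. Let $x\in P_b(G)\cap c$, with image $x_0$ in $G_0$. Then $x=ex_0$ with $e\in S_{B_e}$. Since $x$ lies in the double coset of $\mu(t)$, we have $e\in S_{B^+}+x_0S_{B^+}=S_{B^+}$. Hence $e\in S$. So $\rho_x$ is conjugate to $\rho_{x_0}$ and is not surjective.

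Conversely, assume i), ii) and iii). Choose $x_0\in P_b(G_0)$ with Hodge cocharacter $\mu$ such that $\rho_{x_0}$ is surjective. The double coset $c$ contains an element $ux_0$ with $u\in K(B_\dR)$. Write $K^\ab=\bigoplus S^{m_S}$ with pairwise non-isomorphic irreducible representations $S$ of $G_0$. Let $e_{S,j}\in S_{B_\dR}$, $1\leq j\leq m_S$, be the components of the image $\overline u$ of $u$.

We claim that $u$ can be chosen such that, for every $S$, the classes of the $e_{S,j}$ in $\Ext^1_{\mathcal T}(1,S)$ are linearly independent over $\End_{G_0}(S)$. Multiplying $ux_0$ on the right by $K(B^+)$, we can change each $e_{S,j}$ by an arbitrary element of $x_0S_{B^+}$. If $\mu$ has a negative weight on $S$, then $x_0S_{B^+}$ has infinite dimensional image in $\Ext^1_{\mathcal T}(1,S)$, and independence can be arranged. Otherwise $\Ext^1_{\mathcal T}(1,S)=S_{B_\dR}/S_{B^+}$. A linear relation would then give a non-zero equivariant map $\lambda\colon K^\ab\to S$ with $\lambda(\overline u)\in S_{B^+}$, which iii) excludes.

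Write $u=u_+u_e$ as in Lemma~\ref{lem:unipotent}, and set $x:=u_ex_0\in P_b(G)\cap c$. The image $G'$ of $\rho_x$ maps onto $G_0$. Suppose that $G'\neq G$. Then the image of $G'\cap K$ in $K^\ab$ is a proper subrepresentation, so it is killed by some non-zero equivariant map $\lambda\colon K^\ab\to S$. The image of $G'$ in $S\rtimes G_0$ is then reductive. Hence the extension of $1$ by $S$ with class $\lambda(\overline u)$ splits. This contradicts the choice of $u$.
\end{proof}

For example, suppose that $\mu(t)\in c$, so that $c$ is ``good'' in the sense of \cite{HK}. Then iii) says that $\mu$ has a negative weight on every irreducible constituent of $K^\ab$.

\begin{corollary}
\label{cor:MT}
A linear algebraic group $G$ is a Mumford-Tate group in $\mathcal T$ if and only if it is connected and $X^\ast(G_{\Qbar})\otimes\Q$ is a cyclic $\Q[\Gamma]$-module. In this case there is a surjection $\mathcal G\to G$ whose class $[b]$ is basic in $G_0$.
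\end{corollary}
\begin{proof}
The Mumford-Tate groups are the algebraic quotients of the connected group $\mathcal G$. Rational representations of finite groups are self-dual, so $X^\ast(G_{\Qbar})\otimes\Q\cong X_\ast(G_0^\ab)\otimes\Q$. Hence the condition is necessary by Theorem~\ref{thm:types}.

Conversely, let $\mu$ be the product of a central cocharacter of $G_0$ satisfying ii) and a regular cocharacter of $G_0^\der$. Let $[b]\in B(G_0,\mu)$ be basic. Then i) holds by Lemma~\ref{lem:HN}, because $h(V)<0=s(V)$ for the representations considered there. Let $c$ be the double coset of $u\mu(t)$, where for each $S$ the components $e_{S,j}$ of $\overline u$ are linearly independent over $\End_{G_0}(S)$ modulo $S_{B^+}$. Up to conjugation by $S$, every surjection $G\to S\rtimes G_0$ over $G_0$ comes from a non-zero equivariant map $K^\ab\to S$. So iii) holds.
\end{proof}

Thus all connected semisimple groups and all unipotent groups occur, while $\mathrm{GL}_2\times\mathrm{GL}_2$ does not.

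We finish with the $p$-adic Hodge structures of \cite{HK}. By \cite[Theorem 5.1.6]{HK} they are equivalent to the basic objects of $\mathcal T$, that is, to the direct sums of objects with isoclinic isocrystal. Let $R^{\mathrm{bas}}$ be the quotient of $R$ by all factors $H_s^\simc$ for which $[b_s]$ is not basic.

\begin{corollary}
\label{cor:basic}
The Tannakian group of the basic objects is $U^{\mathrm{bas}}\rtimes R^{\mathrm{bas}}$. Here $U^{\mathrm{bas}}$ is the free pro-unipotent group on $\kappa$ copies of each irreducible representation $S$ of $R^{\mathrm{bas}}$ for which $(S_L,b_R\varphi)$ has slope $0$. A group $G$ as in Corollary~\ref{cor:MT} is the Mumford-Tate group of a basic object if and only if the maximal split central torus of $G_0$ is central in $G$.
\end{corollary}
\begin{proof}
An object is basic if and only if its slope cocharacter is central in its Mumford-Tate group. Indeed, a central slope cocharacter is defined over $\Q_p$ and decomposes the object, and the converse is clear.

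For $(V,n)\in\mathcal N$, the slope cocharacter of $b_R$ commutes with the image of $R$ if and only if $R$ acts through $R^{\mathrm{bas}}$. In this case it commutes with the image of $U$ if and only if the maps $n_{S,j}$ from Lemma~\ref{lem:model-group} vanish for all $S$ of non-zero slope. This proves the first claim.

Now let $\mathcal G\to G$ be a surjection with $b\in G_0(L)$ basic. The slope cocharacter of $b$ is the Galois average of $\mu$ in $X_\ast(Z(G_0))\otimes\Q=X_\ast(G_0^\ab)\otimes\Q$. By condition ii) of Theorem~\ref{thm:types} it spans the $\Gamma$-invariants. Its image is therefore the maximal split central torus of $G_0$. Together with Corollary~\ref{cor:MT} this proves the second claim.
\end{proof}

\end{document}
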